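\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\title{A Characterization of the Convex Functionals and Divergences\\ that Admit Confidence Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which convex functionals $\Phi(P)=\sup_{f\in\F}\int f\,dP$, with $\F$ a uniformly bounded class, admit distribution-free confidence sequences whose length tends to zero. These functionals include integral probability metrics, optimal transport costs, and the optimal value of any bounded learning problem. Such a sequence exists if and only if a scale-sensitive colorful Helly dimension of $\Phi$ is finite at every scale. The dimension determines the sample complexity up to a polynomial, and whenever it is finite the reverse martingale construction of Manole and Ramdas succeeds. We then ask when forward supermartingales, that is, betting strategies, can do the same. On countable spaces, they can if and only if a near-optimal $f$ can be learned from data. The two conditions differ. We give a convex functional for which reverse martingales achieve length $O(\sqrt{\log\log t/t})$ under every distribution, while no test supermartingale, at any horizon, has nontrivial worst-case power for telling $\Phi\leq 0.01$ from $\Phi=1$. In particular, the optimal value of a learning problem can be estimable at the parametric rate although the problem is not learnable.
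\end{abstract}

\tableofcontents

\section{Introduction}

Many quantities in statistics and information theory are suprema of expectations. Kolmogorov--Smirnov distances, maximum mean discrepancies and optimal transport costs have this form by definition or by duality. So do the best accuracy achievable by a class of classifiers and the optimal value of a stochastic program. Throughout, $\X$ is a standard Borel space, $\F$ is a nonempty countable class of Borel functions from $\X$ to $[0,1]$, and
\begin{equation}\label{eq:phi}
\Phi(P)=\sup_{f\in\F}Pf,\qquad Pf=\int f\,dP .
\end{equation}
We call $\Phi$ a \emph{bounded convex functional}. Given i.i.d.\ observations $(X_t)_{t\geq1}$ from an unknown $P$, a $(1-\delta)$-confidence sequence consists of intervals $C_t=C_t(X_1,\dots,X_t)$ such that
\begin{equation}\label{eq:cs}
\Prob\big(\forall t\geq1:\Phi(P)\in C_t\big)\geq1-\delta\qquad\text{for every }P .
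\end{equation}
We say that it \emph{shrinks} if the length of $C_t$ is bounded by a deterministic sequence tending to zero.

\citet{MR} observed that $\Phi(P_t)$, where $P_t$ is the empirical measure, is a reverse submartingale. From this they obtained a general device for turning fixed-time concentration bounds into confidence sequences. The device takes a bound on the bias of $\Phi(P_t)$ as input, and they supplied such bounds case by case. They also argued that the usual tools of sequential analysis, nonnegative forward supermartingales, are ill-suited to general convex functionals. Their evidence was that the natural forward constructions break down. Two questions remain. For which convex functionals does a shrinking confidence sequence exist at all? And can a sufficiently clever supermartingale always replace the reverse martingale?

\textbf{Our Contributions.} We answer both questions.

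First, we define a combinatorial quantity $d(\gamma)$, the \emph{colorful dimension} of $\Phi$ at scale $\gamma>0$. It is an approximate colorful Helly number for the constraints $f(x)\geq a$. Theorem~\ref{thm:main} shows that
\[
\Phi\text{ admits shrinking confidence sequences}\iff d(\gamma)<\infty\text{ for all }\gamma>0 .
\]
The same condition characterizes distribution-free estimability of $\Phi$ from a fixed sample. Up to logarithms, $d^3/\eps^2$ observations suffice for accuracy $\eps$, with $d$ evaluated at a scale proportional to $\eps$. The colorful dimension thus plays the role for optimal \emph{values} that the Vapnik--Chervonenkis and fat-shattering dimensions play for uniform convergence. Two-sample divergences are covered by Corollary~\ref{cor:two}. To our knowledge, no combinatorial characterization of this property was previously available.

Second, Theorem~\ref{thm:bet} shows that on a countable space, forward supermartingales yield uniformly powerful tests about $\Phi$ exactly when a near-maximizer in \eqref{eq:phi} can be learned.

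Third, Theorem~\ref{thm:sep} separates the two conditions. For one functional of the form \eqref{eq:phi}, reverse martingales give confidence sequences as short, up to a constant, as the best ones for the bias of a coin. For the same functional, every test supermartingale has worst-case power no greater than its level, at every horizon. The limitation that Manole and Ramdas noticed in particular constructions is therefore shared by all test supermartingales in the data filtration.

\textbf{Outline.} Section~\ref{sec:background} reviews the tools and related work. Section~\ref{sec:main} defines the dimension and gives the characterization. Section~\ref{sec:betting} compares reverse martingales with betting, and Section~\ref{sec:summary} concludes. The longer proofs are in Appendices~\ref{app:tools}--\ref{app:betting}.

\textbf{Notation.} We write $\delta_x$ for the point mass at $x$, $P_t=t^{-1}\sum_{i\leq t}\delta_{X_i}$, and $[m]=\{1,\dots,m\}$. Logarithms are natural unless a base is shown. The letter $C$ denotes a universal constant that may change between occurrences. A \emph{transversal} of sets $R_1,\dots,R_m$ is an element of $R_1\times\dots\times R_m$.

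\section{Background}\label{sec:background}

\subsection{Reverse submartingales and the plug-in confidence sequence}

Define the worst-case bias
\[
b_n=\sup_P\big\{\E\Phi(P_n)-\Phi(P)\big\}\geq0 .
\]
\citet{MR} prove that $(\Phi(P_t))$ is a reverse submartingale in the exchangeable filtration. In particular $(b_n)$ is nonincreasing. Their method gives the following statement, whose short derivation we include in Appendix~\ref{app:background}.

\begin{proposition}[after Manole and Ramdas]\label{prop:cs}
Let $\delta\in(0,1)$ and
\[
\kappa_t=\sqrt{\frac1t\log\frac{2(1+\log_2t)(2+\log_2t)}{\delta}} .
\]
Then $C_t=\big[\Phi(P_t)-b_{\lceil t/2\rceil}-\kappa_t,\ \Phi(P_t)+\kappa_t\big]$ satisfies \eqref{eq:cs}.
\end{proposition}

\subsection{Uniform convergence and learnability}

The classical route to $b_n\to0$ is uniform convergence of $P_nf$ to $Pf$ over $\F$. This is characterized by the VC dimension \citep{VC} and the fat-shattering dimension \citep{ABCH}; see \citet{AHMW} for recent sharp bounds. Uniform convergence is far from necessary, because $\Phi$ ignores functions that are never close to optimal. \citet{Vapnik} excludes this phenomenon by working with a stronger notion of consistency, which requires convergence of the optimum on subclasses as well.

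\citet{SSSS} characterize learnability in this general setting by stability. They show along the way that learnability forces the empirical optimum to converge. In the other direction, for binary classification, estimating the best achievable accuracy is known to imply learning \citep{Vadhan,KL}, although it can require fewer samples in specific models \citep{KV}.

\subsection{Test supermartingales}

A \emph{test supermartingale} for a set $\mathcal N$ of distributions is a sequence of functions $W_t:\X^t\to[0,\infty]$, with $W_0\leq1$, such that $W_t(X_1,\dots,X_t)$ is a supermartingale in the filtration $\sigma(X_1,\dots,X_t)$ under every $Q\in\mathcal N$. By Ville's inequality, it reaches $1/\delta$ with probability at most $\delta$ under the null. Betting confidence sequences run one such process for each candidate value of the parameter \citep{WR}. \citet{SR} use the same principle for two-sample testing.

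Test supermartingales are known to be powerless for certain nulls, such as the null that binary data are i.i.d.\ \citep{RRLK22}. There the alternatives are dependent processes whose one-step laws all belong to the null. Our null $\{\Phi\leq\theta\}$ is convex and our alternatives are i.i.d., so each alternative is separated from the null by a single $f\in\F$. One would expect betting to work in this situation. Indeed, for finite-dimensional constraints on conditional laws, \citet{Clerico} shows that test supermartingales form a complete class.

\subsection{Helly-type theorems}

The colorful Helly theorem of Lov\'asz \citep{Barany} concerns $p+1$ families of compact convex sets in $\mathbb R^p$. If each family has empty intersection, then so does some transversal. Approximate versions that do not depend on $p$ were given by \citet{ABMT}. \citet{Kim} and \citet{Holmsen} derive fractional Helly theorems from the colorful property by purely combinatorial arguments, and \citet{Jung} treats approximate versions. These results say that if many small subfamilies intersect, then some constant fraction of the family does. They are the closest combinatorial precedents for Theorem~\ref{thm:main}, which concerns the exact value of the best fraction, allows real-valued functions, and has a converse.

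\section{Existence of confidence sequences for convex functionals}\label{sec:main}

\subsection{The colorful dimension}

A \emph{demand} is a pair $(x,a)\in\X\times[-1,1]$. A function $f$ \emph{meets} it if $f(x)\geq a$. A finite list of demands $(x_j,a_j)_{j\leq m}$ is \emph{feasible} if
\begin{equation}\label{eq:feasible}
\sum_{j=1}^m w_ja_j\leq\Phi\Big(\sum_{j=1}^m w_j\delta_{x_j}\Big)\qquad\text{for every probability vector }w ,
\end{equation}
and \emph{infeasible} otherwise. By the minimax theorem, feasibility means that convex combinations of members of $\F$ meet all the demands up to an arbitrarily small error. Sublists of feasible lists are feasible.

A Borel set $R$ of demands is \emph{$\gamma$-infeasible} if there is a random element $(X,A)$ of $R$ such that
\begin{equation}\label{eq:infeasible}
\E A\geq\Phi(\mu)+\gamma,\qquad\text{where $\mu$ is the law of }X .
\end{equation}

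\begin{definition}[Colorful Dimension]
For $\gamma>0$, let $d(\gamma)\in\{0,1,\dots,\infty\}$ be the supremum of the integers $d$ for which there exist $\gamma$-infeasible sets $R_1,\dots,R_d$, not necessarily distinct, all of whose transversals are feasible.
\end{definition}

The definition depends only on $\Phi$, and not on the class $\F$ that represents it. It extends shattering. Suppose that $\F$ consists of the functions $(z,y)\mapsto\mathbf 1\{h(z)=y\}$ for a class of binary classifiers $h$ that shatters $z_1,\dots,z_d$. Let $R_i$ consist of the two demands ``be correct on $(z_i,+1)$'' and ``be correct on $(z_i,-1)$''. Each $R_i$ is $\frac12$-infeasible and every transversal is feasible, so $d(1/2)\geq d$. Unlike shattering, the notion is not monotone in $\F$: adding the constant function $1$ makes $\Phi$ constant and $d(\gamma)=0$.

Our main result is the following.

\begin{theorem}\label{thm:main}
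For a bounded convex functional $\Phi$, the following are equivalent.
\begin{enumerate}
\item[(i)] For every $\delta\in(0,1)$, there is a shrinking $(1-\delta)$-confidence sequence for $\Phi$.
\item[(ii)] For every $\eps>0$, there are $n$ and an estimator $\widehat\Phi=\widehat\Phi(X_1,\dots,X_n)$ such that
\begin{equation}\label{eq:est}
\Prob\big(|\widehat\Phi-\Phi(P)|\leq\eps\big)\geq3/4\qquad\text{for every }P .
\end{equation}
\item[(iii)] $b_n\to0$, so that the reverse martingale sequence of Proposition~\ref{prop:cs} shrinks.
\item[(iv)] $d(\gamma)<\infty$ for every $\gamma>0$.
\end{enumerate}
Quantitatively, let $\eps\in(0,1)$, $N(\eps)=\inf\{n:b_n\leq\eps\}$ and $k=d(\eps/12)+2$. Then
\begin{equation}\label{eq:quant}
2\eps\,d(2\eps)\ \leq\ N(\eps)\ \leq\ \frac{Ck^3}{\eps^2}\log^2\frac k\eps .
\end{equation}
Moreover, every estimator satisfying \eqref{eq:est} has $n^2\geq d(4\eps)-2/\eps^2$.
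\end{theorem}

The content of the theorem lies in condition (iv). The qualitative equivalence of (ii) and (iii) could also be obtained from the resampling argument of \citet{SSSS}. Proposition~\ref{prop:cs} gives (iii)$\Rightarrow$(i), and taking a point of $C_t$ gives (i)$\Rightarrow$(ii). It therefore suffices to prove the quantitative statements.

\subsection{Lower bounds via random transversals}

\textbf{Proof of the lower bounds in Theorem~\ref{thm:main}.}
Let $R_1,\dots,R_d$ be $\gamma$-infeasible sets with all transversals feasible. Let $(Y_i,A_i)\in R_i$ be independent random elements as in \eqref{eq:infeasible}, with $Y_i\sim\mu_i$. Put $\bar\mu=d^{-1}\sum_i\mu_i$ and $\bar a=d^{-1}\sum_i\E A_i$. By convexity,
\begin{equation}\label{eq:gap}
\Phi(\bar\mu)\leq\bar a-\gamma .
\end{equation}

Generate $n$ observations from $\bar\mu$, each with an attached level, by choosing a uniform index $i$ and drawing a fresh copy of $(Y_i,A_i)$. The expected number of observations whose index has already occurred is at most $n^2/(2d)$. The other observations form part of a transversal, so they are feasible. Members of $\F$ are nonnegative and levels are at most one. Hence $n\Phi(P_n)$ is at least the sum of all $n$ levels minus the number of repeats. Taking expectations gives $b_n\geq\gamma-n/(2d)$. With $\gamma=2\eps$, this is the first inequality in \eqref{eq:quant}.

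Now let $\gamma=4\eps$ and let $\widehat\Phi$ satisfy \eqref{eq:est}. Consider the random distribution $P^*=d^{-1}\sum_i\delta_{Y_i}$. Feasibility gives $\Phi(P^*)\geq d^{-1}\sum_iA_i$. By Chebyshev's inequality, this is at least $\bar a-\eps$ with probability at least $1-1/(d\eps^2)$. So the event $\{\widehat\Phi\geq\bar a-2\eps\}$ has probability at least $3/4-1/(d\eps^2)$ when the data come from $P^*$. By \eqref{eq:gap}, it has probability at most $1/4$ when they come from $\bar\mu$. The two samples can be coupled to agree unless an index repeats. Therefore
\[
\frac12-\frac1{d\eps^2}\leq\frac{n^2}{2d},
\]
which gives $d\leq n^2+2/\eps^2$. \qed

\subsection{Upper bounds via feasible envelopes}

The difficulty in the upper bound is that $\F$ may have infinite fat-shattering dimension, so it cannot be covered in the usual sense. We use two propositions, proved in Appendix~\ref{app:main}. In both, $\gamma\in(0,1/12]$ and $k\geq2$ is an integer with $k>d(\gamma)$. Thus
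\begin{equation}\tag{H}\label{eq:H}
\text{any $k$ sets that are $\gamma$-infeasible have an infeasible transversal.}
\end{equation}
The first proposition gives a sample size that is very large but does not depend on $P$.

\begin{proposition}\label{prop:crude}
If $N\geq(2k^2/\gamma)^{k+2}$, then $b_N\leq4\gamma$.
\end{proposition}

The second takes the place of the Sauer--Shelah lemma. It bounds $\F$ from above by a small number of functions, none of which raises the value of $\Phi$ by much.

\begin{proposition}\label{prop:env}
Let $Y\subseteq\X$ have at most $N$ points. There is a family $\mathcal E$ of functions from $Y$ to $[0,1]$, with $\log|\mathcal E|\leq Ck^3\log^2(kN/\gamma)$, such that:
\begin{enumerate}
\item[(a)] for each $f\in\F$, some $e\in\mathcal E$ satisfies $f\leq e+\gamma$ on $Y$;
\item[(b)] $\mu e\leq\Phi(\mu)+2\gamma$ for every $e\in\mathcal E$ and every distribution $\mu$ on $Y$.
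\end{enumerate}
\end{proposition}

\textbf{Proof of the upper bound in Theorem~\ref{thm:main}.}
Let $\gamma=\eps/12$, assume $k<\infty$, and let $n\leq N$. Condition on $P_N$ and apply Proposition~\ref{prop:env} to its support. Then
\[
\Phi(P_n)\leq\gamma+\max_{e\in\mathcal E}P_ne\leq3\gamma+\Phi(P_N)+\max_{e\in\mathcal E}(P_n-P_N)e .
\]
Conditionally, $X_1,\dots,X_n$ are drawn without replacement from the $N$ observations. By \citet{Hoeffding}, each $(P_n-P_N)e$ is centered and sub-Gaussian with variance factor $1/(4n)$. The last maximum therefore has mean at most $\sqrt{\log|\mathcal E|/(2n)}$, and
\begin{equation}\label{eq:step}
b_n\leq b_N+3\gamma+C\sqrt{k^3/n}\,\log(kN/\gamma).
\end{equation}
For $n>N$ this holds by monotonicity.

Start with $N_0=\lceil(2k^2/\gamma)^{k+2}\rceil$, for which $b_{N_0}\leq4\gamma$ and $\log(kN_0/\gamma)\leq Ck\log(k/\gamma)$. By \eqref{eq:step}, $b_{N_1}\leq8\gamma$ for some $N_1\leq Ck^5\gamma^{-2}\log^2(k/\gamma)$. Now $\log(kN_1/\gamma)\leq C\log(k/\gamma)$. A second application of \eqref{eq:step} gives $b_{N_2}\leq12\gamma$ for some $N_2\leq Ck^3\gamma^{-2}\log^2(k/\gamma)$. \qed

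\subsection{Two-sample divergences and examples}

Let $\Psi(P,Q)=\sup_{(f,g)\in\mathcal H}\{Pf+Qg\}$, where $\mathcal H$ is a countable set of pairs of Borel functions, normalized so that $f(x)+g(y)\in[0,1]$. After rescaling, this covers integral probability metrics over bounded countable classes, as well as optimal transport with a bounded continuous cost. For a distribution $\pi$ on $\X\times\X$ with marginals $\pi_1,\pi_2$, put $\Phi_\Psi(\pi)=\Psi(\pi_1,\pi_2)$. This is a bounded convex functional.

\begin{corollary}\label{cor:two}
Let $(X_t)$ and $(Y_s)$ be independent i.i.d.\ sequences from $P$ and $Q$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $\delta$, there are intervals $C_{ts}$ with $\Prob(\forall t,s:\Psi(P,Q)\in C_{ts})\geq1-\delta$ for all $P,Q$, whose lengths tend to zero uniformly as $\min\{t,s\}\to\infty$.
\item[(ii)] The colorful dimension of $\Phi_\Psi$ is finite at every scale.
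\end{enumerate}
\end{corollary}

\begin{proof}
Under (ii), apply Theorem~\ref{thm:main} to the first $\min\{t,s\}$ pairs $(X_i,Y_i)$. Conversely, take $2n$ observations from $\pi$. The first coordinates of the first $n$ and the second coordinates of the last $n$ are independent samples from $\pi_1$ and $\pi_2$. So (i) yields an estimator of $\Phi_\Psi$ satisfying \eqref{eq:est}.
\end{proof}

For the integral probability metric of a symmetric class $\mathcal J$, the worst-case bias lies between one and two times $\sup_P\E\sup_{f\in\mathcal J}(P_n-P)f$. In this case our condition is equivalent to finite fat-shattering dimension, by \citet{ABCH}.

For a different kind of example, let $\Phi(P)=\max_{\theta\in\Theta}Pu(\theta,\cdot)$, where $\Theta\subset\mathbb R^p$ is compact and convex, and $u\in[0,1]$ is concave and continuous in $\theta$. Each demand defines a compact convex subset of $\Theta$, and a list is feasible exactly when these sets intersect. The colorful Helly theorem gives $d(\gamma)\leq p$ at all scales. Whenever $d(\gamma)$ is bounded in this way, \eqref{eq:quant} yields confidence sequences of length $O(t^{-1/2}\log t)$.

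\textbf{Remark.} On a countable space, little is lost by assuming \eqref{eq:phi}. Suppose that an arbitrary real-valued convex $\Phi$ satisfies \eqref{eq:est}. Then $|\Phi(P)-\Phi(Q)|\leq2\eps$ whenever $\|P-Q\|_{\rm TV}\leq1/(4n)$. So an estimable $\Phi$ is uniformly continuous, and is the uniform limit of the Lipschitz convex functionals $\inf_Q\{\Phi(Q)+L\|P-Q\|_{\rm TV}\}$ as $L\to\infty$. By the Hahn--Banach theorem, each of these has the form \eqref{eq:phi} after an affine rescaling.

\section{Reverse martingales versus betting}\label{sec:betting}

In this section $\X$ is countable, and $\K$ is the closure of the convex hull of $\F$ under pointwise convergence. By dominated convergence, $\Phi(P)=\max_{f\in\K}Pf$.

\subsection{Betting is equivalent to learning}

We call $\Phi$ \emph{testable by betting} if for all $\eps,\delta\in(0,1)$ there is a horizon $T$ with the following property. For each $\theta\in[0,1]$, some test supermartingale $W$ for $\{Q:\Phi(Q)\leq\theta\}$ satisfies
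\[
\Prob\Big(\max_{t\leq T}W_t\geq1/\delta\Big)\geq1-\delta\qquad\text{whenever }\Phi(P)\geq\theta+\eps .
\]
This is necessary if lower confidence bounds obtained by inverting such supermartingales are to converge uniformly in $P$.

We call $\Phi$ \emph{learnable} if for every $\eps>0$ there are $n$ and a rule $\hat f:\X^n\to\K$ such that $\E[P\hat f]\geq\Phi(P)-\eps$ for every $P$. Values in $\K$ account for randomized rules.

\begin{theorem}\label{thm:bet}
A bounded convex functional on a countable space is testable by betting if and only if it is learnable.
\end{theorem}

Betting on a learned function is the approach of \citet{SR}. The theorem says that no other betting strategy succeeds on a larger class of functionals. The proof rests on the following lemma, a form of the fork-convexity argument of \citet{RRLK22}.

\begin{lemma}\label{lem:pred}
Let $W\geq0$, with $W_0\leq1$, be a supermartingale in the data filtration under every fully supported $Q$ with $\Phi(Q)<\theta$. Draw $P$ from a finitely supported prior, and then draw i.i.d.\ data from $P$. Let $M_t=\E[P\mid X_1,\dots,X_t]$ and $\tau=\inf\{t\geq0:\Phi(M_t)\geq\theta\}$. Then
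\[
\Prob\Big(\max_{t\leq T}W_t\geq1/\delta\Big)\leq\delta+\Prob(\tau<T).
\]
\end{lemma}

The lemma shows how the two methods differ. The empirical measures $P_t$ form a reverse martingale, and $\E\Phi(P_t)$ approaches its target from above. The predictive distributions $M_t$ form a forward martingale, and $\E\Phi(M_t)$ approaches it from below. A bettor must wait for the second convergence. We now show that it can be arbitrarily slower than the first.

\subsection{A functional that can be estimated but not tested by betting}

Call a graph \emph{square-free} if it has no induced cycle of length four. For a graph with vertex set $\X$, consider the mass of the heaviest clique,
\begin{equation}\label{eq:clique}
\Phi(P)=\sup\{P(S):S\text{ is a finite clique}\}.
\end{equation}

\begin{theorem}\label{thm:sep}
There is a countable square-free graph for which the functional \eqref{eq:clique} has the following properties.
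\begin{enumerate}
\item[(i)] (Reverse martingales) $b_n\leq C/\sqrt n$ for all $n$. Hence Proposition~\ref{prop:cs} gives a confidence sequence of length at most $C\kappa_t$.
\item[(ii)] (Betting) Let $\theta,\delta\in(0,1)$ and $T\geq1$. Let $W$ be a test supermartingale for $\{\Phi\leq\theta\}$, or merely for $\{\Phi=\theta\}$. Then there is $P$ with $\Phi(P)=1$ under which $\Prob(\max_{t\leq T}W_t\geq1/\delta)\leq\delta$.
\item[(iii)] (Martingale dependence) Suppose that a test based on $X_1,\dots,X_T$ has level $\delta$ under every process whose one-step conditional laws all satisfy $\Phi\leq\theta$. Then its power is at most $\delta$ against i.i.d.\ data from some $P$ with $\Phi(P)=1$.
\item[(iv)] (Learning) For every $n$ and every rule $\hat f:\X^n\to\K$, we have $\inf\{\E[P\hat f]:\Phi(P)=1\}=0$.
\end{enumerate}
\end{theorem}

The order $\sqrt{\log\log t/t}$ in (i) cannot be improved. On two nonadjacent vertices with masses $p$ and $1-p$, the functional equals $\max\{p,1-p\}$, and the iterated logarithm is already necessary for a coin \citep{Farrell}. The example can also be written as a convex divergence from a known distribution. Add a point $*$ to $\X$ and set $D(P\|Q)=\max\{\Phi(P)-Q(\X),0\}$. Then $D(P\|P)=0$ and $D(P\|\delta_*)=\Phi(P)$.

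Theorem~\ref{thm:sep} follows from two propositions, proved in Appendix~\ref{app:betting}.

\begin{proposition}\label{prop:rootn}
For every countable square-free graph, the functional \eqref{eq:clique} satisfies $b_n\leq C/\sqrt n$.
\end{proposition}

This is not a consequence of uniform convergence, since every clique is shattered by its subcliques.

\begin{proposition}\label{prop:hard}
For every $D\geq2$, there are a finite square-free graph and a finitely supported prior on distributions with $\Phi(P)=1$, such that $\Phi(M_t)\leq(t+1)/D$ almost surely for all $t\geq0$.
\end{proposition}

The graphs come from the hyperbolic complexes of \citet{JS}. \citet{BCDMY} brought these complexes into learning theory, to construct a multiclass problem of Natarajan dimension one that is not learnable. The idea of using them to obstruct learning is theirs. What we add is the bound on $\Phi(M_t)$, its consequence for betting, and the fact that the optimal value is nevertheless estimable at the parametric rate.

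\textbf{Remark.} Part (ii) concerns guarantees that are uniform in $P$. Against a fixed alternative, a mixture of bets over the countable class $\F$ eventually rejects. It also concerns a single supermartingale for the composite null, in the data filtration. It is therefore consistent with \citet{RRLK20}, whose representation of anytime-valid procedures uses a separate martingale for each null distribution.

\section{Summary}\label{sec:summary}

A bounded convex functional admits shrinking distribution-free confidence sequences exactly when its colorful dimension is finite at every scale, and reverse martingales then provide them. On countable spaces, test supermartingales succeed on a strictly smaller class, namely the functionals whose maximizers can be learned. Our quantitative bounds are polynomial but not tight. At fixed accuracy, and up to changes of scale and logarithms, the plug-in estimator needs between $d$ and $d^3$ observations. We have not determined the correct exponent.

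\begin{thebibliography}{99}\small
\bibitem[Adiprasito et~al.(2020)]{ABMT} Adiprasito, K., B\'ar\'any, I., Mustafa, N.~H., and Terpai, T. (2020). Theorems of Carath\'eodory, Helly, and Tverberg without dimension. \emph{Discrete Comput. Geom.}, 64.
\bibitem[Alon et~al.(1997)]{ABCH} Alon, N., Ben-David, S., Cesa-Bianchi, N., and Haussler, D. (1997). Scale-sensitive dimensions, uniform convergence, and learnability. \emph{J. ACM}, 44.
\bibitem[Alon et~al.(2026)]{AHMW} Alon, N., Hanneke, S., Moran, S., and Waknine, T. (2026). Uniform convergence at optimal rate and scale. arXiv:2610.24336.
\bibitem[B\'ar\'any(1982)]{Barany} B\'ar\'any, I. (1982). A generalization of Carath\'eodory's theorem. \emph{Discrete Math.}, 40.
\bibitem[Boucheron et~al.(2013)]{BLM} Boucheron, S., Lugosi, G., and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.
\bibitem[Brukhim et~al.(2022)]{BCDMY} Brukhim, N., Carmon, D., Dinur, I., Moran, S., and Yehudayoff, A. (2022). A characterization of multiclass learnability. \emph{FOCS}. arXiv:2203.01550.
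\bibitem[Clerico(2026)]{Clerico} Clerico, E. (2026). Sequential testing of conditionally constrained hypotheses. arXiv:2606.06769.
\bibitem[Farber(1989)]{Farber} Farber, M. (1989). On diameters and radii of bridged graphs. \emph{Discrete Math.}, 73.
\bibitem[Farrell(1964)]{Farrell} Farrell, R.~H. (1964). Asymptotic behavior of expected sample size in certain one sided tests. \emph{Ann. Math. Statist.}, 35.
\bibitem[Hoeffding(1963)]{Hoeffding} Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58.
\bibitem[Holmsen(2020)]{Holmsen} Holmsen, A.~F. (2020). Large cliques in hypergraphs with forbidden substructures. \emph{Combinatorica}, 40.
\bibitem[Januszkiewicz and \'Swi\k{a}tkowski(2003)]{JS} Januszkiewicz, T. and \'Swi\k{a}tkowski, J. (2003). Hyperbolic Coxeter groups of large dimension. \emph{Comment. Math. Helv.}, 78.
\bibitem[Jung(2023)]{Jung} Jung, A. (2023). Quantitative Helly-type theorems via hypergraph chains. arXiv:2303.08930.
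\bibitem[Kellerer(1984)]{Kellerer} Kellerer, H.~G. (1984). Duality theorems for marginal problems. \emph{Z. Wahrsch. Verw. Gebiete}, 67.
\bibitem[Kim(2017)]{Kim} Kim, M. (2017). A note on the colorful fractional Helly theorem. \emph{Discrete Math.}, 340.
\bibitem[Kong and Valiant(2018)]{KV} Kong, W. and Valiant, G. (2018). Estimating learnability in the sublinear data regime. \emph{NeurIPS}.
\bibitem[Kothari and Livni(2018)]{KL} Kothari, P.~K. and Livni, R. (2018). Improper learning by refuting. \emph{ITCS}.
\bibitem[Manole and Ramdas(2023)]{MR} Manole, T. and Ramdas, A. (2023). Martingale methods for sequential estimation of convex functionals and divergences. \emph{IEEE Trans. Inform. Theory}, 69. First posted on arXiv in March 2021.
\bibitem[Ramdas et~al.(2020)]{RRLK20} Ramdas, A., Ruf, J., Larsson, M., and Koolen, W. (2020). Admissible anytime-valid sequential inference must rely on nonnegative martingales. arXiv:2009.03167.
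\bibitem[Ramdas et~al.(2022)]{RRLK22} Ramdas, A., Ruf, J., Larsson, M., and Koolen, W. (2022). Testing exchangeability: fork-convexity, supermartingales and e-processes. \emph{Internat. J. Approx. Reason.}, 141.
\bibitem[Shalev-Shwartz et~al.(2010)]{SSSS} Shalev-Shwartz, S., Shamir, O., Srebro, N., and Sridharan, K. (2010). Learnability, stability and uniform convergence. \emph{J. Mach. Learn. Res.}, 11.
\bibitem[Shekhar and Ramdas(2024)]{SR} Shekhar, S. and Ramdas, A. (2024). Nonparametric two-sample testing by betting. \emph{IEEE Trans. Inform. Theory}, 70.
\bibitem[Sion(1958)]{Sion} Sion, M. (1958). On general minimax theorems. \emph{Pacific J. Math.}, 8.
\bibitem[Vadhan(2017)]{Vadhan} Vadhan, S. (2017). On learning vs.\ refutation. \emph{COLT}.
\bibitem[Vapnik(1998)]{Vapnik} Vapnik, V.~N. (1998). \emph{Statistical Learning Theory}. Wiley.
\bibitem[Vapnik and Chervonenkis(1971)]{VC} Vapnik, V.~N. and Chervonenkis, A.~Ya. (1971). On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.}, 16.
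\bibitem[Waudby-Smith and Ramdas(2024)]{WR} Waudby-Smith, I. and Ramdas, A. (2024). Estimating means of bounded random variables by betting. \emph{J. R. Stat. Soc. Ser. B}, 86.
\end{thebibliography}

\appendix

\section{Additional Lemmas}\label{app:tools}

We use Hoeffding's lemma, the bounded differences inequality and Dudley's entropy bound in their standard forms \citep{BLM}. We also use the following two published results.

\begin{lemma}[\citealp{Kellerer}]\label{lem:kellerer}
Let $P$ be a distribution on a standard Borel space $\X$, and let $B\subseteq\X^k$ be Borel. Then
\[
\sup_\pi\pi(B)=\inf\Big\{\sum_{j=1}^kPu_j:\ \sum_{j=1}^ku_j(x_j)\geq\mathbf 1_B(x)\text{ for all }x\in\X^k\Big\}.
\]
Here $\pi$ ranges over distributions on $\X^k$ with all marginals equal to $P$, and the $u_j$ range over $P$-integrable Borel functions.
\end{lemma}

The constraint forces $\sum_j\inf u_j\geq0$. After adding constants that sum to zero, we may thus assume that every $u_j$ is nonnegative.

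Given subgroups $H_1,\dots,H_D$ of a group $\Gamma$, the \emph{coset graph} has vertices $(i,gH_i)$ for $i\in[D]$ and $g\in\Gamma$. Two distinct vertices are adjacent if their cosets intersect. We call $i$ the \emph{color} of the vertex. Distinct vertices of the same color are never adjacent.

\begin{lemma}[\citealp{JS}; in this form, Section~5 of \citealp{BCDMY}]\label{lem:JS}
For every $D\geq2$, there are a finite group $\Gamma$ and subgroups $H_1,\dots,H_D$ such that $\bigcap_{j\neq i}H_j\not\subseteq H_i$ for every $i$, and the coset graph is square-free.
\end{lemma}

\section{Proofs from Section~\ref{sec:background}}\label{app:background}

\textbf{Proof of Proposition~\ref{prop:cs}.}
Changing one observation changes $\Phi(P_n)$ by at most $1/n$. Hence, for $\lambda>0$,
\[
\E\exp\{\lambda(\Phi(P_n)-\Phi(P))\}\leq\exp\{\lambda b_n+\lambda^2/(8n)\}.
\]
The process $\exp\{\lambda\Phi(P_t)\}$ is a nonnegative reverse submartingale. The reverse form of Ville's inequality \citep{MR}, optimized over $\lambda$, gives
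\[
\Prob\big(\exists t\geq n:\Phi(P_t)-\Phi(P)>b_n+u\big)\leq e^{-2nu^2}.
\]
Apply this with $n=2^j$ and $u^2=2^{-j-1}\log(2(j+1)(j+2)/\delta)$ for each $j\geq0$. The probabilities sum to $\delta/2$. For $2^j\leq t<2^{j+1}$ we have $u\leq\kappa_t$ and $b_n\leq b_{\lceil t/2\rceil}$. This justifies the lower endpoint.

For fixed $f\in\F$, the same argument applied to the reverse martingale $(P-P_t)f$ shows that $\Prob(\exists t:Pf>\Phi(P_t)+\kappa_t)\leq\delta/2$. Along a sequence with $Pf\uparrow\Phi(P)$, these events increase to the event that the upper endpoint fails. \qed

\section{Proofs from Section~\ref{sec:main}}\label{app:main}

\subsection{Proof of Proposition~\ref{prop:crude}}

Suppose that $\E\Phi(P_N)>\Phi(P)+4\gamma+\eta$ for some $P$ and some $\eta>0$. Enumerate $\F$, and let $\hat f$ be its first member with $P_N\hat f>\Phi(P_N)-\eta$. This is a Borel, permutation-symmetric function of the sample. Define
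\[
g(x)=\E\big[\hat f_{x,X_2,\dots,X_N}(x)\big]\in[0,1].
\]
By symmetry,
\begin{equation}\label{eq:Pg}
Pg=\E[P_N\hat f]>\Phi(P)+4\gamma .
\end{equation}
For $c\in\{\gamma,2\gamma\}$, let $B_c$ be the set of $x\in\X^k$ for which the list $(x_j,g(x_j)-c)_{j\leq k}$ is infeasible. This set is Borel, since rational weights suffice in \eqref{eq:feasible}. We derive incompatible upper and lower bounds on $P^k(B_\gamma)$.

\emph{Step 1: typical lists are feasible.} For $x\in\X^k$, let $\bar f_x=\E[\hat f_{x_1,\dots,x_k,X_{k+1},\dots,X_N}]$. This is a mixture of members of $\F$, so the list $(x_j,\bar f_x(x_j))_{j\leq k}$ is feasible. Thus $x\in B_\gamma$ implies that $\bar f_x(x_j)<g(x_j)-\gamma$ for some $j$.

Condition on $X_1$. The variable $Z=\hat f(X_1)$ has mean $g(X_1)$, has variance at most $1/4$, and is symmetric in $X_2,\dots,X_N$. Form $m=\lfloor(N-1)/(k-1)\rfloor\geq N/(2k)$ disjoint blocks of $k-1$ of these observations. The conditional expectations of $Z-g(X_1)$ given the individual blocks are its projections onto orthogonal subspaces, and they have equal norms. By Bessel's inequality,
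\[
\E\big(\bar f_{X_1,\dots,X_k}(X_1)-g(X_1)\big)^2\leq\frac1{4m}.
\]
Chebyshev's inequality and a union bound over $j$ give
\begin{equation}\label{eq:upperB}
P^k(B_\gamma)\leq\frac{k}{4m\gamma^2}\leq\frac{k^2}{2N\gamma^2}.
\end{equation}

\emph{Step 2: no small set accounts for all infeasible lists.} We claim that there is no Borel set $A$ with $P(A^c)\leq\gamma$ and $A^k\cap B_{2\gamma}=\emptyset$. Suppose there were. By \eqref{eq:Pg}, $\int_A(g-f)\,dP>3\gamma$ for every $f\in\F$. So $\mu=P(\cdot\mid A)$ satisfies $\mu g\geq\Phi(\mu)+3\gamma$, and the set $\{(x,g(x)-2\gamma):x\in A\}$ is $\gamma$-infeasible. But every transversal of $k$ copies of this set is feasible, which contradicts \eqref{eq:H}.

\emph{Step 3: some coupling charges $B_{2\gamma}$.} Let $u_1,\dots,u_k\geq0$ satisfy the constraint of Lemma~\ref{lem:kellerer} for $B_{2\gamma}$. The set $A=\{\max_ju_j<1/k\}$ satisfies $A^k\cap B_{2\gamma}=\emptyset$ and $P(A^c)\leq k\sum_jPu_j$. By Step~2, $\sum_jPu_j>\gamma/k$. Lemma~\ref{lem:kellerer} then provides $\pi$ with all marginals equal to $P$ and $\pi(B_{2\gamma})\geq\gamma/(2k)$. Every marginal of $\rho=\pi(\cdot\mid B_{2\gamma})$ is bounded above by $(2k/\gamma)P$.

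\emph{Step 4: the colorful property removes the dependence.} Draw $k$ independent rows $(Y_{i1},\dots,Y_{ik})$ from $\rho$. Each row lies in $B_{2\gamma}$, so each set
\[
R_i=\{(Y_{ij},g(Y_{ij})-\gamma):j\in[k]\}
\]
is $\gamma$-infeasible. By \eqref{eq:H}, we have $(Y_{1j_1},\dots,Y_{kj_k})\in B_\gamma$ for some $(j_1,\dots,j_k)\in[k]^k$. For each fixed choice of indices, this vector has independent coordinates, so its law is bounded above by $(2k/\gamma)^kP^k$. A union bound and \eqref{eq:upperB} yield
\[
1\leq k^k\Big(\frac{2k}\gamma\Big)^kP^k(B_\gamma)\leq\Big(\frac{2k^2}\gamma\Big)^k\frac{k^2}{2N\gamma^2}.
\]
This is impossible when $N\geq(2k^2/\gamma)^{k+2}$. \qed

\subsection{Proof of Proposition~\ref{prop:env}}

The argument counts shattered structures, in the spirit of \citet{ABCH}. Here infeasible sets take the place of pairs of separated values.

Let $\mathcal H=\{\gamma\lfloor f/\gamma\rfloor|_Y:f\in\F\}$, a finite class. A \emph{grid demand} is a pair $(y,a)$ with $y\in Y$ and $a\in[0,1]$ an integer multiple of $\gamma$. There are at most $q=2N/\gamma$ grid demands, and $\log|\mathcal H|\leq q$. For nonempty $\mathcal G\subseteq\mathcal H$, let $e_{\mathcal G}=\max_{h\in\mathcal G}h$. Call $\mathcal G$ \emph{coherent} if $\mu e_{\mathcal G}\leq\Phi(\mu)+2\gamma$ for all distributions $\mu$ on $Y$. It suffices to partition $\mathcal H$ into few coherent classes and to take their envelopes as $\mathcal E$.

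An \emph{obstruction} is a $\gamma$-infeasible set of at most $k$ grid demands. Every $h\in\mathcal H$ lies below a member of $\F$, so no $h$ meets all the demands of an obstruction. Say that $\mathcal G$ \emph{shatters} a set of obstructions if each transversal of that set is met in full by some member of $\mathcal G$. Let $s(\mathcal G)\geq1$ be the number of sets of obstructions shattered by $\mathcal G$, including the empty set. By \eqref{eq:H}, a shattered set has fewer than $k$ elements. There are at most $q^k$ obstructions, so
\begin{equation}\label{eq:s}
s(\mathcal G)\leq q^{k^2}.
\end{equation}

\emph{Claim. Every nonempty $\mathcal G\subseteq\mathcal H$ has a coherent subclass of size at least}
\[
\tfrac12|\mathcal G|\,(2qk)^{-k\log s(\mathcal G)}.
\]

We use strong induction on $s(\mathcal G)$. Call a grid demand \emph{rare} if fewer than $|\mathcal G|/(2q)$ members of $\mathcal G$ meet it. Delete every member that meets a rare demand. The remaining class $\mathcal G'$ has at least $|\mathcal G|/2$ members. If it is coherent, we are done.

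Otherwise, write $e=e_{\mathcal G'}$. The set $\{(y,e(y)-\gamma):y\in Y\}$ is $\gamma$-infeasible. Applying \eqref{eq:H} to $k$ copies of it gives points $y_1,\dots,y_k$ for which the list $(y_j,e(y_j)-\gamma)_{j\leq k}$ is infeasible. Hence $O=\{(y_j,e(y_j)):j\leq k\}$ is an obstruction. Write its distinct demands as $o_1,\dots,o_r$. Each is met by a member of $\mathcal G'$. It follows that $2\leq r\leq k$ and that no $o_j$ is rare.

Every member of $\mathcal G$ that meets $o_j$ fails some other demand of $O$. By the pigeonhole principle, there is a class $\mathcal G_j\subseteq\mathcal G$ with $|\mathcal G_j|\geq|\mathcal G|/(2qk)$ whose members all meet $o_j$ and all fail one common demand of $O$. Let $\mathcal S_j$ be the collection of sets shattered by $\mathcal G_j$. Because of the common failed demand, no set in $\mathcal S_j$ has $O$ as an element.

Put $\mathcal U=\bigcup_j\mathcal S_j$ and $\mathcal I=\bigcap_j\mathcal S_j$. The class $\mathcal G$ shatters every set in $\mathcal U$. It also shatters $\mathcal R\cup\{O\}$ for every $\mathcal R\in\mathcal I$, and these sets are not in $\mathcal U$. Thus $s(\mathcal G)\geq|\mathcal U|+|\mathcal I|$, and
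\[
\sum_{j=1}^rs(\mathcal G_j)\leq(r-1)|\mathcal U|+|\mathcal I|\leq(r-1)s(\mathcal G).
\]
Some $j$ therefore has $s(\mathcal G_j)\leq(1-1/k)s(\mathcal G)$, so that $k\log s(\mathcal G_j)\leq k\log s(\mathcal G)-1$. In particular, this case cannot occur when $s(\mathcal G)=1$. The induction hypothesis for $\mathcal G_j$, together with $|\mathcal G_j|\geq|\mathcal G|/(2qk)$, proves the claim.

By the claim and \eqref{eq:s}, every nonempty subclass of $\mathcal H$ has a coherent subclass of relative size at least $1/M$, where $M=2(2qk)^{k^3\log q}$. Removing such subclasses one after another exhausts $\mathcal H$ in at most $1+M\log|\mathcal H|\leq1+Mq$ steps. Finally, $\log(1+Mq)\leq Ck^3\log^2(kN/\gamma)$. \qed

\section{Proofs from Section~\ref{sec:betting}}\label{app:betting}

\subsection{Proofs of Lemma~\ref{lem:pred} and Theorem~\ref{thm:bet}}

\textbf{Proof of Lemma~\ref{lem:pred}.}
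Under a fully supported $Q$, every history $z\in\X^t$ has positive probability. If also $\Phi(Q)<\theta$, then
\begin{equation}\label{eq:onestep}
\sum_xQ(x)W_{t+1}(z,x)\leq W_t(z)\qquad\text{for all }t\text{ and all }z\in\X^t .
\end{equation}
Let $M$ be any distribution with $\Phi(M)<\theta$, and let $Q_0$ be fully supported. For small $\eta>0$, inequality \eqref{eq:onestep} applies to $(1-\eta)M+\eta Q_0$. Dropping the nonnegative $Q_0$ term and letting $\eta\downarrow0$ shows that it holds for $M$.

Under the prior mixture, $M_t$ is the conditional law of $X_{t+1}$ given the past. Hence $W_{\min\{t,\tau\}}$ is a supermartingale. It agrees with $W$ up to time $T$ on $\{\tau\geq T\}$, and Ville's inequality gives the result. \qed

\medskip
\textbf{Proof of Theorem~\ref{thm:bet}.}
Suppose that $\Phi$ is learnable. Use $n$ observations to obtain $\hat f$ with $\E[\Phi(P)-P\hat f]\leq\eps\delta/4$. By Markov's inequality, $P\hat f\geq\Phi(P)-\eps/2$ with probability at least $1-\delta/2$. Set $W_t=1$ for $t\leq n$, and
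\[
W_t=\prod_{i=n+1}^t\exp\big\{\eps(\hat f(X_i)-\theta)-\eps^2/8\big\}\qquad\text{for }t>n .
\]
By Hoeffding's lemma, this is a test supermartingale for $\{\Phi\leq\theta\}$. Let $m=\lceil8\eps^{-2}\log(2/\delta)\rceil$. If $P\hat f\geq\theta+\eps/2$, then with probability at least $1-\delta/2$ the next $m$ values of $\hat f(X_i)$ average at least $\theta+\eps/4$. In that case $W_{n+m}\geq e^{m\eps^2/8}\geq1/\delta$.

Conversely, suppose that $\Phi$ is testable by betting. Fix $\eps\in(0,1/2)$, and let $T$ be the horizon for $\delta=\eps$. Take $\theta\in[0,1]$ such that $\mathcal A_\theta=\{P:\Phi(P)\geq\theta+\eps\}$ is nonempty. For any finitely supported prior on $\mathcal A_\theta$, Lemma~\ref{lem:pred} gives $\Prob(\tau<T)\geq1-2\eps$. The process $\Phi(M_t)=\sup_fM_tf$ is a nonnegative submartingale. Optional stopping yields
\[
\max_{\hat f:\X^T\to\K}\E[P\hat f]=\E\Phi(M_T)\geq\theta(1-2\eps)\geq\theta-2\eps ,
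\]
where the expectations include the prior.

The rules $\hat f:\X^T\to\K$ form a compact convex set in the product topology. The payoff $\E[P\hat f]$ is continuous and affine in the rule, and affine in the prior. By the minimax theorem \citep{Sion}, a single rule $\hat f_\theta$ satisfies $\E[P\hat f_\theta]\geq\theta-2\eps$ for all $P\in\mathcal A_\theta$.

Compute $\hat f_\theta$ for each such $\theta$ that is a multiple of $\eps$, and add one fixed member of $\F$ to this finite list. Select the function with the largest average on a fresh sample. Take that sample large enough, depending only on $\eps$, that the selection loses at most $\eps$ in expectation. If $\Phi(P)\geq\eps$, one of these values of $\theta$ satisfies $\theta+\eps\leq\Phi(P)<\theta+2\eps$. The selected function then has expected value at least $\Phi(P)-5\eps$. This bound is trivial if $\Phi(P)<\eps$. \qed

\subsection{Proof of Proposition~\ref{prop:rootn}}

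We need two facts about square-free graphs. The first is due to \citet{Farber}; we include a proof.

\begin{lemma}\label{lem:farber}
A square-free graph on $m\geq1$ vertices has at most $m^2$ maximal cliques.
\end{lemma}

\begin{proof}
Let $m\geq2$ and delete a vertex $v$. The maximal cliques $K$ for which $K\setminus\{v\}$ is maximal in the smaller graph map injectively to maximal cliques of that graph. Any other maximal clique $K$ contains $v$, and $K\setminus\{v\}$ can be extended by some $u\neq v$ that is not adjacent to $v$. The common neighbors of $u$ and $v$ form a clique, since the graph is square-free. By maximality, $K$ consists of $v$ and all these common neighbors. So $K$ is determined by $u$, and there are at most $m-1$ such cliques. Induction gives the bound $1+m(m-1)/2$.
\end{proof}

\begin{lemma}\label{lem:pack}
Let $\mu$ be a distribution on a finite square-free graph, and let $\eps\in(0,1]$. Suppose that cliques $S_1,\dots,S_M$ satisfy $\mu(S_i)\geq\Phi(\mu)-\eps/8$, and $\mu(S_i\triangle S_j)\geq\eps$ for $i\neq j$. Then $M\leq(C/\eps)^4$.
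\end{lemma}

\begin{proof}
Assume $M\geq2$, and let $S,S'$ be two of the cliques. Then
\[
\mu(S\cup S')=\tfrac12\big\{\mu(S)+\mu(S')+\mu(S\triangle S')\big\}\geq\Phi(\mu)+3\eps/8 .
\]
For $v\in S$, let $B_v$ be the set of vertices of $S'$ that are neither equal nor adjacent to $v$. These sets are nested. Indeed, if $y\in B_v\setminus B_{v'}$ and $y'\in B_{v'}\setminus B_v$, then $v,v',y,y'$ is an induced four-cycle.

Let $A=\{v\in S:\mu(B_v)\geq\eps/8\}$. By nestedness, $B'=\bigcup_{v\in S\setminus A}B_v$ has mass less than $\eps/8$. The set $(S\cup S')\setminus(A\cup B')$ is a clique, so its mass is at most $\Phi(\mu)$. It follows that $\mu(A)\geq\eps/4$. Again by nestedness, $B=\bigcap_{v\in A}B_v$ has mass at least $\eps/8$. No clique meets both $A\subseteq S$ and $B\subseteq S'$.

Doing this for every pair produces at most $M^2$ sets, each of mass at least $\eps/8$. With positive probability, a sample of size $m=\lceil(8/\eps)\log(2M^2)\rceil$ from $\mu$ meets all of them. In the subgraph induced by such a sample, the traces of $S_1,\dots,S_M$ extend to distinct maximal cliques. Lemma~\ref{lem:farber} gives $M\leq m^2$. Since $\log(2M^2)\leq CM^{1/4}$, the result follows.
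\end{proof}

\textbf{Proof of Proposition~\ref{prop:rootn}.}
On a countable space, $P_N\to P$ in total variation almost surely, so $\E\Phi(P_N)\to\Phi(P)$. By summing over $n,2n,4n,\dots$, it suffices to prove that
\begin{equation}\label{eq:double}
\E\Phi(P_n)-\E\Phi(P_{2n})\leq C/\sqrt n .
\end{equation}

Condition on $X_1,\dots,X_{2n}$ and put $\mu=P_{2n}$. Let $\mathcal C$ be the set of maximal cliques of the subgraph induced by the sample, so that $|\mathcal C|\leq4n^2$. For independent Rademacher signs $\sigma_i$, define
\[
Z_S=\frac1{2n}\sum_{i=1}^n\sigma_i\big\{\mathbf 1_S(X_i)-\mathbf 1_S(X_{n+i})\big\},\qquad\Delta_S=\Phi(\mu)-\mu(S)\geq0 .
\]
Randomly swapping $X_i$ with $X_{n+i}$ preserves the law of the sample. Hence the left side of \eqref{eq:double} equals $\E\max_{S\in\mathcal C}(Z_S-\Delta_S)$. We have $|Z_S|\leq1/2$. Moreover, $Z_S$ and $Z_S-Z_{S'}$ are sub-Gaussian with variance factors $1/(4n)$ and $\mu(S\triangle S')/n$, respectively.

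Let $\eta=n^{-1/4}$ and $\mathcal C_0=\{S\in\mathcal C:\Delta_S\leq\eta\}$. The cliques outside $\mathcal C_0$ contribute at most
\[
\sum_{S\in\mathcal C}\Prob(Z_S>\eta)\leq4n^2e^{-2\sqrt n}\leq C/\sqrt n .
\]
Next consider a subset of $\mathcal C_0$ that is $\eps$-separated in the metric $\mu(S\triangle S')$, where $\eps\leq1$. If $\eps\geq8\eta$, it has at most $(C/\eps)^4$ elements by Lemma~\ref{lem:pack}. If $\eps<8\eta$, it has at most $4n^2\leq4(8/\eps)^8$ elements. So the covering numbers of $\mathcal C_0$ are at most $(C/\eps)^8$ at every scale. Dudley's entropy bound gives
\[
\E\max_{S\in\mathcal C_0}|Z_S|\leq\frac C{\sqrt n}\Big(1+\int_0^1\sqrt{\log(C/r^2)}\,dr\Big)\leq\frac C{\sqrt n}.
\]
This proves \eqref{eq:double}. \qed

\subsection{Proof of Proposition~\ref{prop:hard}}

Take the coset graph of Lemma~\ref{lem:JS}. For $I\subseteq[D]$, write $H_I=\bigcap_{i\in I}H_i$, with $H_\emptyset=\Gamma$. For $j\notin I$, let $V_j(I)=\{hH_j:h\in H_I\}$. The first property in Lemma~\ref{lem:JS} gives $|V_j(I)|\geq2$. We claim that in fact
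\begin{equation}\label{eq:index}
|V_j(I)|\geq D-|I|+1 .
\end{equation}

Let $i,j\notin I$ be distinct. Clearly $V_j(I\cup\{i\})\subseteq V_j(I)$. Suppose that equality holds. Then every coset in $V_j(I)$ meets $H_i$. Left multiplication by $H_I$ preserves $V_j(I)$ and acts transitively on $V_i(I)$. So every coset in $V_j(I)$ meets every coset in $V_i(I)$. Two cosets from each family then form an induced four-cycle, a contradiction. The inclusion is therefore strict. Adding the $D-|I|-1$ indices outside $I\cup\{j\}$ one at a time proves \eqref{eq:index}.

Let $g$ be uniform on $\Gamma$, and let $P$ be uniform on the clique $\{(i,gH_i):i\in[D]\}$. Then $\Phi(P)=1$. Let $I$ be the set of colors seen in the first $t$ observations, so that $|I|\leq t$. Given these observations, $g$ is uniform on a left coset of $H_I$. The predictive distribution $M_t$ gives mass $1/D$ to each color. For $j\notin I$, this mass is spread evenly over $|V_j(I)|$ vertices. A clique contains at most one vertex of each color, so \eqref{eq:index} gives
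\[
\Phi(M_t)\leq\frac{|I|}D+\frac{D-|I|}{D(D-|I|+1)}\leq\frac{t+1}D .
\]
This is the required bound. \qed

\subsection{Proof of Theorem~\ref{thm:sep}}

Take the disjoint union, over $D\geq2$, of the graphs in Proposition~\ref{prop:hard}. It is countable and square-free. Part (i) follows from Propositions~\ref{prop:rootn} and~\ref{prop:cs}.

For (ii), let $W$ be a test supermartingale for $\{\Phi=\theta\}$. We first check the hypothesis of Lemma~\ref{lem:pred}. Let $Q$ be fully supported with $\Phi(Q)<\theta$. The functional $\Phi$ is $1$-Lipschitz in total variation, and $\Phi(\delta_x)=1$. So for each $x$ there is $\lambda_x\in[\theta-\Phi(Q),1)$ such that $Q_x=(1-\lambda_x)Q+\lambda_x\delta_x$ satisfies $\Phi(Q_x)=\theta$. Each $Q_x$ is fully supported, and hence satisfies \eqref{eq:onestep}. Moreover,
\[
\sum_x\frac{Q(x)}{\lambda_x}\,Q_x=\Big(\sum_x\frac{Q(x)}{\lambda_x}\Big)Q ,
\]
and the sum in parentheses is finite. Thus $Q$ is a mixture of the $Q_x$, and it satisfies \eqref{eq:onestep} too.

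Now use the prior of Proposition~\ref{prop:hard} with $D>T/\theta$. Then $\Phi(M_t)<\theta$ for all $t<T$, so $\tau\geq T$. By Lemma~\ref{lem:pred}, the prior average of $\Prob(\max_{t\leq T}W_t\geq1/\delta)$ is at most $\delta$. Some $P$ in the support of the prior therefore satisfies (ii).

For (iii), under the same prior mixture the one-step conditional laws of $X_1,\dots,X_T$ are $M_0,\dots,M_{T-1}$. They all satisfy $\Phi\leq\theta$. So the test rejects with probability at most $\delta$ on average over the prior, and hence for some $P$ in its support.

For (iv), the prior average of $\E[P\hat f]$ equals $\E[M_n\hat f]\leq\E\Phi(M_n)\leq(n+1)/D$. Letting $D\to\infty$ completes the proof. \qed

\end{document}
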